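# Twisted characters of induced representations of reductive $p$-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a purely local formula for the $\theta$-twisted character of a parabolically induced representation of a reductive $p$-adic group, without assuming that $\theta$ preserves the class of the parabolic subgroup. The group, the prime $p$, the finite order automorphism $\theta$, the parabolic subgroup and the irreducible inducing representation $\sigma$ are arbitrary. The value at each regular element is given by an integral of the twisted character of $\sigma$ over a Lusztig variety. For tempered $\sigma$ the integral converges absolutely in the whole open Weyl chamber, and the character is a limit at its vertex.

For $\mathrm{GL}(2l)$, the parabolic subgroup of type $(2l-1,1)$ and square integrable $\sigma$, we evaluate the kernel on the elliptic set. We also express the twisted character of every $\theta$-invariant irreducible representation through integrals formed from its supercuspidal support. The theorem of Flicker and Zinoviev on $\mathrm{PGL}(4)$ is the case of type $(3,1)$ and trivial $\sigma$.

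## Introduction

The character of a finite length admissible representation $\pi$ of a reductive $p$-adic group $G$ is the distribution $f\mapsto\operatorname{tr}\pi(f)$. By Harish-Chandra [H1] it is a locally integrable function, locally constant on the regular set. If $\theta$ is an automorphism of finite order and $\pi$ extends to $G\rtimes\langle\theta\rangle$, the same construction on the coset $G\theta$ gives the twisted character $\chi_\pi(g\theta)$. It has the same properties (Clozel [C]). Liftings are expressed by identities among these functions, so one would like to know their values.

Suppose that $\pi$ is induced from a representation $\sigma$ of a Levi factor $M$ of a parabolic subgroup $P$, and that $w\in G\theta$ preserves $M$ and $\sigma$. If $w$ also preserves $P$, then $\chi_\pi$ is a finite sum of values of $\chi_\sigma$ (van Dijk [vD]; Lemaire [L] in the twisted case). If $w$ moves $P$, then $\theta$ acts through an intertwining integral, and that formula does not apply. The elliptic tempered characters of [A2] which are not square integrable arise in this way.

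A few such characters have been computed locally, all with one dimensional $\sigma$. Flicker and Kazhdan [FK] studied a representation of $\mathrm{PGL}(3)$. Flicker and Zinoviev [FZ] treated the representation $I_{(3,1)}(1_3)$ of $\mathrm{PGL}(4,F)$ for odd $p$. They found that its twisted character, multiplied by a Jacobian, is $\pm2$ on two types of elliptic classes and $0$ on the other two. In [FZ′] they inserted an unramified quadratic character.

*Our purpose is to compute $\chi_\pi$ from $\chi_\sigma$ for every $G$, $\theta$, $P$, $\sigma$ and $p$, at every regular element.*

Take first $G=\mathrm{GL}(n,F)$, $\theta(g)={}^tg^{-1}$ and $\pi=\pi_1\times\dots\times\pi_r$, with $\pi_i$ irreducible, unitary and self-contragredient. For $\kappa$ in the standard maximal compact subgroup $K$ write $\kappa g\,{}^t\kappa=u\operatorname{diag}(g_1,\dots,g_r)\bar u$, with $u$ upper and $\bar u$ lower block unipotent. *For every regular $g\theta$ we have*
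$$\chi_\pi(g\theta)=\Big[v_P\,\Gamma(s)\int_K\prod_i\chi_{\pi_i}(g_i\theta)\,|\det g_i|^{\rho_i-s_i}\,d\kappa\Big]_{s=0}$$
(Theorem II). Here $v_P$ and $\rho_i$ are explicit constants, and $\Gamma$ is a ratio of Rankin–Selberg factors. This is a case of Theorem I, which holds for any reductive group.

For the parabolic type of [FZ] we go further. *If $n$ is even, the type is $(n-1,1)$, $\pi_1$ is square integrable and $g$ is elliptic, then no parameter $s$ is needed: one integrates $\chi_\sigma$, with constant density, over the classes of the restrictions of the bilinear form $g$ to hyperplanes* (Theorem III).

The method also reaches representations which are not induced. *The twisted character of any $\theta$-invariant irreducible representation of $G$ is a finite linear combination of Laurent coefficients of such integrals, formed from its supercuspidal support* (Theorem IV). For the self-contragredient discrete series of $\mathrm{GL}(n)$ we give the combination explicitly (Proposition IV.1).

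Arthur [A3] has related twisted characters of $\mathrm{GL}(n)$ to stable characters of classical groups, by global methods. For tempered $\pi_1$ of orthogonal type and $\pi_2$ of symplectic type, this expresses $\chi_{\pi_1\times\pi_2}$ through $\chi_{\pi_1}$ and $\chi_{\pi_2}$. For factors of the same type, as in [FZ], it only identifies $\chi_{\pi_1\times\pi_2}$ with a stable character of a larger classical group. Theorem II is then a formula for that stable character. The general formula of Schneider and Stuhler [SS] takes as input the action of compact subgroups on $\pi$. Ours needs only the character of $\sigma$.

We borrow from [FK] and [FZ] the idea of integrating the kernel of an intertwining operator over the diagonal. For general $\sigma$ this gives only an identity of distributions. The function $\chi_\sigma$ has singularities, and it is not clear that it can be integrated over a given Lusztig variety at all. We show that on a Grothendieck–Springer covering these singularities cancel against a Jacobian, and that the remaining form has logarithmic poles on a Bott–Samelson compactification. The varieties come from [Lu]. For Borel subgroups and $\theta=1$, Brosnan, Hong and Lee [BHL] have shown that the boundary is anticanonical. We also use Harish-Chandra's submersion principle [H2] and, for Theorem IV, an idempotent taken from Dyckerhoff and Murfet [DM]. Residues like that of Proposition IV.1 were studied by Arthur [A1].

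The results have three limitations. The general answer is an integral; the examples of Hales [Ha] suggest that no elementary evaluation exists. The coefficients in Theorem IV depend on a projective resolution. Archimedean fields and fields of positive characteristic are not treated.

## Conjugacy classes

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $R$ and residue field of $q$ elements. The same letter denotes an $F$-variety and its set of $F$-points. Let $G$ be a connected reductive $F$-group and $\theta$ an automorphism of finite order, possibly trivial. Put $G^+=G\rtimes\langle\theta\rangle$ and $\tilde G=G\theta$.

Let $D_G(\gamma)$ be the lowest coefficient of $\det(t+1-\operatorname{Ad}\gamma\,|\,\mathfrak g)$ which is not identically zero on $\tilde G$. The regular set $\tilde G_{\rm reg}$ is defined by $D_G\ne0$. Its elements are semisimple, and their connected centralizers are tori [L].

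**1. Lemma.** *If $\gamma$ is regular and $\mathfrak b$ is a Borel subalgebra over $\bar F$, then $(1-\operatorname{Ad}\gamma)\mathfrak g+\mathfrak b=\mathfrak g$.*

*Proof.* Under a nondegenerate $G^+$-invariant form, the orthogonal complement of the left side is the intersection of $\mathfrak g^\gamma$ with the nilradical of $\mathfrak b$. It is zero, since $\mathfrak g^\gamma$ is the Lie algebra of a torus. $\square$

Fix a parabolic subgroup $P=MU$ and an element $w\in\tilde G$ which normalizes $M$. Put $\tilde M=wM$ and $M^+=\langle M,w\rangle$. Define $D_M$ on $\tilde M$ as above, and put $\Delta_M=|D_M|^{1/2}$. On an affine variety, $\|x\|$ is the maximum of $1$ and the absolute values of the coordinates of $x$ in a fixed closed embedding. A bar on a parabolic subgroup or a unipotent radical denotes the opposite one.

## Lusztig varieties

A *gallery* is a sequence $P=P_0,P_1,\dots,P_k=wPw^{-1}$ of parabolic subgroups with Levi factor $M$. Only Theorem IV and Proposition IV.1 need $k>1$. Put $U_i=U_{P_{i-1}}\cap\bar U_{P_i}$ and
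$$C=U_1\times\dots\times U_k\times\tilde M\times U.$$
For $c=(u_1,\dots,u_k,wm,u)\in C$ put $\mu(c)=u_1\cdots u_kwmu$.

Let $X$ be the set of $(x,c)\in G\times C$ such that $\gamma=x^{-1}\mu(c)x$ is regular. It maps to $G\times\tilde G_{\rm reg}$ by $(x,\gamma)$. Since $\mu$ commutes with right translation by $P$, Lemma 1 shows that $X\to\tilde G_{\rm reg}$ is smooth. Write $X_S$ for the inverse image of a subvariety $S$. For $k=1$ the fibre $X_\gamma$ is a $P$-bundle over the Lusztig variety $\{Px:\ x\gamma x^{-1}\in PwP\}$.

Invariant forms on the groups involved give gauge forms $dx$, $dc$, $d\gamma$. Put
$$D=D_M(wm),\qquad \eta=\det(\operatorname{Ad}m\,|\,\mathfrak u)\,(dx\,dc/d\gamma)^{2}.$$
Thus $\eta$ generates the square of the relative canonical bundle $\omega_{X/\tilde G}$.

## Jacobians

**2. Proposition.** *Over $\bar F$ there is a variety $\bar Y$, proper over $G\times\tilde G_{\rm reg}$ and smooth over $\tilde G_{\rm reg}$, with a relative simple normal crossing divisor $\Sigma$, and there is a proper morphism $\beta:Y=\bar Y-\Sigma\to X$ over $G\times\tilde G_{\rm reg}$, with the following properties.*

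(a) *We have $\beta^*\eta=\beta^*D\cdot\eta'$, where $\eta'$ generates $\omega_{\bar Y/\tilde G}(\Sigma)^{\otimes2}$.*

(b) *Let $S$ be a smooth subvariety of $\tilde G_{\rm reg}$. Then $Y_S\to X_S$ is onto, and it maps each component onto a component of the same dimension. The function $D$ vanishes identically on no component of $X_S$.*

*Proof. The covering.* Fix a Borel subgroup $B_M=TN_M$ of $M$. Multiplying $w$ by an element of $M(\bar F)$ changes $\eta$ by a constant, so we may assume that $w$ normalizes $B_M$ and $T$. Conjugation defines a proper map
$$\tilde M'=M\times^{B_M}wB_M\longrightarrow\tilde M$$
of smooth irreducible varieties of the same dimension. It is onto by [St, 7.2]. Put $Y=X\times_{\tilde M}\tilde M'$. The group $M$ acts on $C$ by conjugating all coordinates. Hence $Y$ is the part over $\tilde G_{\rm reg}$ of $G\times(M\times^{B_M}C_B)$, where $C_B\subset C$ is defined by $m\in B_M$.

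*The Jacobian.* Cover $M\times^{B_M}C_B$ by the charts $m_0\bar N_M\times C_B$. With respect to left invariant forms, the map $(\bar n,wb)\mapsto\bar n\,wb\,\bar n^{-1}$ has Jacobian $\pm j$, where
$$j=\det\big(1-\operatorname{Ad}(wb)^{-1}\,|\,\mathfrak m/\mathfrak b_M\big).$$
It is not identically zero, as the map is dominant. Filter $\mathfrak m$ by $\mathfrak n_M\subset\mathfrak b_M$. The action of $wb$ on $\mathfrak b_M/\mathfrak n_M$ does not depend on $b$, and $\mathfrak n_M$ is dual to $\mathfrak m/\mathfrak b_M$. Therefore
$$D_M(wb)=\text{const}\cdot j^2/\det(\operatorname{Ad}b\,|\,\mathfrak n_M).$$
Conjugation by $m_0\bar n$ on $U_i$ and on $U$ has constant Jacobian. Put $B=B_MU$ and $\delta(b)=\det(\operatorname{Ad}b\,|\,\mathfrak b)$. Write the points of $C_B$ as $(u_1,\dots,u_k,wb)$ with $b\in B$. On each chart we obtain
$$\beta^*\eta=\text{const}\cdot\beta^*D\cdot(dx\,d\bar n/d\gamma)^2\,\eta_B,\qquad\eta_B=\delta(b)\,(du_1\cdots du_k\,d_lb)^2,\tag{1}$$
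where $d_lb$ is left invariant.

*The compactification.* Put $B_i=B_MU_{P_i}$. Then $U_i$ is the product of the root groups which lie in $B_{i-1}$ and not in $B_i$. Join $B_{i-1}$ to $B_i$ by a shortest chain of adjacent Borel subgroups containing $T$, and concatenate the chains. This gives simple roots $\alpha_1,\dots,\alpha_l$ of $B$, and coordinates $t_1,\dots,t_l$ on $U_1\times\dots\times U_k$, such that
$$u_1\cdots u_kw=x_{\alpha_1}(t_1)n_1\cdots x_{\alpha_l}(t_l)n_l\,\vartheta,\qquad du_1\cdots du_k=\text{const}\cdot dt_1\cdots dt_l .$$
Here $n_i$ is the standard representative of the reflection in $\alpha_i$, and $\vartheta$ normalizes $B$ and $T$. So $C_B=Bn_1B\times^B\dots\times^BBn_lB\times^B\vartheta B$. This identification respects conjugation by $B_M$, because $B_M$ lies in every $B_i$. Let $P_\alpha$ be the minimal parabolic subgroup attached to $\alpha$, and put
$$\bar C_B=P_{\alpha_1}\times^B\dots\times^BP_{\alpha_l}\times^B\vartheta B .$$
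It is smooth, and proper over $\tilde G$. The complement of $C_B$ is the simple normal crossing divisor with components $t_i=\infty$. Let $\bar Y$ be the part of $G\times(M\times^{B_M}\bar C_B)$ over $\tilde G_{\rm reg}$. Every intersection of boundary components of $\bar C_B$ is stable under right translation by $B$. By Lemma 1, $\bar Y$ and all strata of $\Sigma=\bar Y-Y$ are smooth over $\tilde G_{\rm reg}$.

*The poles.* Left translation by $b_0\in B$ multiplies $\delta(b)(dt_1\cdots dt_l\,d_lb)^2$ by $\delta(b_0)$. This is clear for $l=0$. For $l>0$ write
$$b_0\,x_{\alpha_1}(t)n_1=x_{\alpha_1}(\alpha_1(b_0)t+t')\,n_1\,b_1(t),$$
where $t'$ depends only on $b_0$, and $\delta(b_1(t))=\delta(b_0)\alpha_1(b_0)^{-2}$. The claim follows by induction.

Next, $x_{\alpha_i}(t)n_i=x_{-\alpha_i}(1/t)\,b(t)$ with $\delta(b(t))=t^2$. Pass to the chart at $t_i=\infty$ by moving $b(t_i)$ into the factors after the $i$-th. By the claim, $(dt_i)^2$ is replaced by $(dt_i/t_i)^2$. So $\eta_B$ has a pole of order exactly two along each boundary component. With (1), this proves (a).

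*The components.* Let $\tilde M'\to\tilde M''\to\tilde M$ be the Stein factorization. The first map is proper with connected fibres. The second is a finite surjection from an irreducible variety to a normal one, so it is universally open. Hence a connected component of $Y_S$ maps onto an open and closed subset of $X_S$. Both $Y_S$ and $X_S$ are smooth, of the same dimension, and the map is onto. Each component of $X_S$ therefore lies under a point where $Y_S\to X_S$ is étale. At that point $\beta^*\eta\neq0$, so $D\ne0$ by (a). $\square$

## Characters

Let $\sigma$ be an irreducible admissible representation of $M$ with ${}^w\sigma\simeq\sigma$. Extend it to $M^+$, and let $\chi_\sigma$ be its character on $\tilde M$. By [H1] and [C], $\chi_\sigma$ is locally integrable and locally constant on the regular set, and $\Delta_M\chi_\sigma$ is locally bounded on $\tilde M$. Embed $M^+$ in some $\mathrm{SL}(N)$, and let $r(\tilde m)\ge1$ be the largest absolute value of an eigenvalue of $\tilde m$.

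**3. Proposition.** *There is a real $a$ with $\Delta_M|\chi_\sigma|\ll r^a$ on $\tilde M$. If $\sigma$ is tempered we may take $a=0$. If $\sigma$ is square integrable, and $w$ has finitely many fixed points on the split centre of $M$, we may take $a<0$.*

*Proof.* Up to conjugacy the regular elements lie in finitely many sets $S\tilde m_0$, where $S$ is the connected centralizer of a regular element $\tilde m_0$ (see [L]). For $\tilde m$ in such a set, let $N$ be the unipotent group contracted by $\tilde m$, and $LN$ the corresponding parabolic subgroup of $M$. Finitely many pairs $(L,N)$ occur; fix one. Then $\tilde m=z\tilde m'$, where $\tilde m'$ stays in a compact set, and $z$ lies in the largest split subtorus of $S$ which is central in $L$. Moreover $z$ is at bounded distance from the cone which contracts $N$.

Casselman's theorem ([Ca]; [L] in the twisted case) says that $\Delta_M\chi_\sigma$ and $\Delta_L\chi_{\sigma_N}$ agree at $\tilde m$, where $\sigma_N$ is the normalized Jacquet module. Thus
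$$\Delta_M(\tilde m)\chi_\sigma(\tilde m)=\sum_\tau\xi_\tau(z)\,\Delta_L(\tilde m')\chi_\tau(\tilde m').$$
Here $\tau$ runs over the constituents of $\sigma_N$ under $\langle L,\tilde m_0\rangle$, and $\xi_\tau$ is the central character of $\tau$. The factors $\Delta_L\chi_\tau(\tilde m')$ are bounded, which gives the first assertion. The other two follow from Casselman's criteria on the exponents $\xi_\tau$ ([Wa], III.1, III.2). $\square$

## Induced representation

Let $K$ be a special maximal compact subgroup in good position relative to $M$, with measure $d\kappa$ of total mass $1$. Normalize the measures on $G$ and $\tilde G$ by $dg=dm\,du\,d\kappa$, where $g=mu\kappa$. For $s\in X^*(M)_F\otimes\mathbb C$ let $|m|^s$ be the corresponding unramified character.

Let $P'$ be a parabolic subgroup with Levi factor $M$. Put $h_{P'}(mu\kappa)^s=|m|^s$ for $u\in U_{P'}$. Let $I_{P'}(s)$ be the representation normalizedly induced from $\sigma|\cdot|^s$. By restriction to $K$ we identify its space with a space $V_{P'}$ independent of $s$. The operator
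$$(J_{P''|P'}(s)\phi)(x)=\int_{U_{P''}\cap\bar U_{P'}}\phi(u^{-1}x)\,du$$
converges for $\operatorname{Re}s$ deep in the chamber of $P'$. It becomes entire after multiplication by a nonzero polynomial in the character $|\cdot|^s$ ([Wa], IV.1).

For $\gamma\in\tilde G$ define $L_s(\gamma):I_P(s)\to I_{wPw^{-1}}(ws)$ by
$$(L_s(\gamma)\phi)(x)=\sigma(w)\phi(w^{-1}x\gamma).$$
Given a gallery and $\mathbf s=(s_0,\dots,s_k)$, define an operator on $V_P$ by
$$T_{\mathbf s}(\gamma)=J_{P_0|P_1}(s_1)\cdots J_{P_{k-1}|P_k}(s_k)\,L_{s_0}(\gamma).$$
The *basic case* is $k=1$, $s_0=s$, $s_1=ws$. We then write $T_s$, and
$$T_s(g\gamma g')=I_P(ws)(g)\,T_s(\gamma)\,I_P(s)(g').\tag{2}$$
For $f\in C_c^\infty(\tilde G)$ the operator $T_{\mathbf s}(f)=\int f(\gamma)T_{\mathbf s}(\gamma)\,d\gamma$ has finite rank.

**4. Proposition.** *On $\tilde G_{\rm reg}$ the distribution $\operatorname{tr}T_{\mathbf s}(f)$ is a function $\Theta(\gamma,\mathbf s)$. Each regular element has a neighbourhood, independent of $\mathbf s$, on which this function is constant. In particular $\Theta(\gamma,\mathbf s)$ is meromorphic in $\mathbf s$.*

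*Proof.* We follow [H2]. All $I_P(s)$ lie in one Bernstein block. So they are generated by their $K'$-fixed vectors, for one open normal subgroup $K'$ of $K$ [B1]. By the Cartan decomposition, $G=KAK$ for a set $A$ such that $a^{-1}\Omega a\subset K'$ for all $a\in A$, where $\Omega$ is a compact open subgroup of a minimal parabolic subgroup. Hence $I_P(s)$ is spanned by the $K$-translates of its $\Omega$-fixed vectors.

The operator $L^K_s(\gamma)=\int_KL_s(\kappa^{-1}\gamma\kappa)\,d\kappa$ commutes with $K$. On $\Omega$-fixed vectors it equals $L_s(f_\gamma)$, where $f_\gamma$ is the image of the normalized Haar measure of $K\times\Omega$ under $(\kappa,y)\mapsto\kappa^{-1}\gamma\kappa y$. For regular $\gamma$ this map is submersive, by Lemma 1. So $f_\gamma$ lies in $C_c^\infty(\tilde G)$ and is locally constant in $\gamma$. Thus $L_s^K(\gamma)$ has finite rank, and it is locally constant in $\gamma$ uniformly in $s$. The $J$'s commute with $K$, so we may take $\Theta(\gamma,\mathbf s)=\operatorname{tr}(J\cdots J\,L^K_{s_0}(\gamma))$. $\square$

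Put $s_{k+1}=ws_0$ and
$$\Lambda_{\mathbf s}(c)=|m|^{s_0}\prod_{i=1}^kh_{P_i}(u_i^{-1}\cdots u_1^{-1})^{s_i-s_{i+1}} .$$
In the basic case $\Lambda_s(c)=|m|^s$.

**5. Lemma.** *Let $\mu(c)$ stay in a compact set.*

(a) *In the basic case, if $\operatorname{Re}s$ is in the open chamber of $P$, then $|\Lambda_s(c)|\ll\|c\|^{-N}$ for some $N>0$. Deep in the chamber $N$ can be taken arbitrarily large.*

(b) *For any gallery and any $N$ there is a nonempty open set of $\mathbf s$ on which all the $J$'s converge and $|\Lambda_{\mathbf s}(c)|\ll\|c\|^{-N}$.*

*The estimates are locally uniform in the parameter.*

*Proof.* Under the hypothesis, $\|c\|$ is bounded by a power of $\prod\|u_i\|$. For $\bar u\in\bar U_{P'}$ and $\operatorname{Re}t$ in the open chamber of $P'$ we have $|h_{P'}(\bar u)^t|\ll\|\bar u\|^{-N}$. Here $N>0$, and $N$ is large deep in the chamber ([Wa], II.3). Hence, with $N'$ depending on $t$,
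$$|h_{P'}(\bar uy)^t|\ll\|\bar u\|^{-N}\|y\|^{N'}\qquad(y\in G).$$
For (a), apply this to $mu=(w^{-1}u_1^{-1}w)\cdot w^{-1}\mu(c)$. For (b), take $s_0$ near $0$. Then choose $s_i-s_{i+1}$ for $i=k,k-1,\dots,1$ in turn, deep enough in the chamber of $P_i$ to absorb the powers of $\|u_i\|$ already produced. $\square$

## Character computation for induced representations

Let $\nu_\gamma=d\kappa\,dc/d\gamma$ be the quotient measure on
$$X_\gamma^K=\{(\kappa,c)\in K\times C:\ \kappa\gamma\kappa^{-1}=\mu(c)\}.$$
Put
$$Z(\gamma,\mathbf s)=\int_{X^K_\gamma}\chi_\sigma(wm)\,\delta_P^{1/2}(m)\,\Lambda_{\mathbf s}(c)\,d\nu_\gamma .$$
The integrand is defined almost everywhere, by Proposition 2(b).

**I. Theorem.** (a) *There is a nonempty open set of $\mathbf s$ on which, for every regular $\gamma$, the integral $Z(\gamma,\mathbf s)$ converges absolutely and equals $\Theta(\gamma,\mathbf s)$. In particular it continues meromorphically.*

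(b) *In the basic case this holds for $\operatorname{Re}s$ deep in the chamber of $P$. If $\sigma$ is tempered, it holds in the whole open chamber.*

(c) *Let $\Gamma(s)$ be a meromorphic function such that $\Gamma(s)J_{P|wPw^{-1}}(ws)$ is holomorphic at $0$. Let $\tilde G$ act on $\pi=I_P(0)$ by $\pi(\gamma)=[\Gamma(s)T_s(\gamma)]_{s=0}$. Then for every regular $\gamma$*
$$\chi_\pi(\gamma)=\big[\Gamma(s)Z(\gamma,s)\big]_{s=0}.$$

By (2), the action in (c) is compatible with that of $G$. For unitary $\sigma$, the inverse of a normalizing factor of [A1] can serve as $\Gamma$.

The proof rests on the next lemma. Let $\Phi$ be a locally constant function on the part $D\ne0$ of $X$. Assume that, for some $\varepsilon>0$, we have $|\Phi|\ll\|c\|^{-\varepsilon}$ when $x\in K$ and $\gamma$ is in a compact set. Put
$$Z_\Phi(\gamma)=\int_{X^K_\gamma}\Phi\,|\eta/D|^{1/2}.$$

**I.1. Lemma.** *Let $S$ be a smooth $F$-subvariety of $\tilde G_{\rm reg}$.*

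(i) *The function $Z_{|\Phi|}$ is locally integrable on $S$. In particular, taking $S$ to be a point, it is finite everywhere.*

(ii) *Let $S$ be a curve. If $Z_\Phi$ equals a constant almost everywhere on a neighbourhood of $\gamma_0$ in $S$, then $Z_\Phi(\gamma_0)$ equals that constant.*

*Proof.* We may shrink $S$. In (i) let $\omega_S$ be a gauge form. In (ii) let $\omega_S=dt/t$, where $t$ is an étale coordinate vanishing only at $\gamma_0$. Put $\xi=(\eta/D)\,\omega_S^2$.

Take the closure of $X_S$ in $G\times S\times\mathbb P^N$, using the embedding of $C$ in $\mathbb A^N$. By Hironaka's theorem it has a resolution $\hat X$ over $F$ with the following properties:

- It is an isomorphism over the dense open set $X_S\cap\{D\ne0\}$.
- The complement of that set, together with the fibre over $\gamma_0$ in case (ii), has simple normal crossings.
- In case (ii), the strict transform $\hat X_0$ of $X_{\gamma_0}$ is smooth.

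Near each $F$-point of $\hat X$ there are then coordinates $y_i$ such that
$$|\xi|^{1/2}=\text{const}\prod_i|y_i|^{a_i}\frac{dy_i}{|y_i|},\qquad\|c\|^{-1}\asymp\prod_i|y_i|^{n_i}.$$
Here $a_i=1+\frac12\operatorname{ord}_{y_i}\xi$. Further $n_i\ge0$, and $n_i=0$ only if the divisor $y_i=0$ has its centre on $X_S$. We claim that
$$a_i+\varepsilon n_i>0,\quad\text{except, in case (ii), when $y_i=0$ defines $\hat X_0$.}\tag{3}$$

If $y_i=0$ is not a component of our normal crossing divisor, then $a_i=1$. Otherwise work over $\bar F$. By Proposition 2(b) the valuation $\operatorname{ord}_{y_i}$ extends to a divisorial valuation $v$ on a component of $Y_S$, with some ramification index $e$. The ramification formula gives $1+\frac12v(\beta^*\xi)=ea_i$.

As $\bar Y_S$ is proper over $G\times S$, the valuation $v$ has a centre on $\bar Y_S$. By Proposition 2(a), $\beta^*\xi$ generates $\omega_{\bar Y_S}(\Sigma')^{\otimes2}$. Here $\Sigma'$ is the simple normal crossing divisor $\Sigma_S$ in case (i), and $\Sigma_S+\bar Y_{\gamma_0}$ in case (ii). So $ea_i$ is a log discrepancy of the pair $(\bar Y_S,\Sigma')$. It is therefore nonnegative, and it is positive unless the centre of $v$ is a stratum of $\Sigma'$ ([KM], §2.3).

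This proves (3) when $n_i>0$. Suppose $n_i=a_i=0$. Since $\beta$ is proper, the centre of $v$ meets $Y_S$. It is a stratum, so we are in case (ii) and it is a component of $\bar Y_{\gamma_0}$. By Proposition 2(b), applied to the point $\gamma_0$, it lies over a component of $X_{\gamma_0}$. Hence $y_i=0$ defines $\hat X_0$. This proves (3).

The $F$-points of $\hat X$ which lie over $K$ and over a compact open subset of $S$ form a compact set. Cut it into finitely many compact open pieces, each inside a chart. Now (i) follows from (3).

For (ii) write $Z_\Phi=Z'+Z''$, where $Z'$ comes from the charts centred on $\hat X_0$ and $Z''$ from charts which miss $\hat X_0$. By (3), $\int|Z''(t)|\,dt/|t|<\infty$.

In a chart of the first kind we may assume that $\hat X_0$ is $y_1=0$ and that $t=y_1y_2^{m_2}\cdots y_d^{m_d}$. Then $a_1=0$. Let $\Phi_1$ be $\Phi$ cut off to the piece. The contribution of the piece is a constant multiple of
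$$\int\Phi_1(ty_2^{-m_2}\cdots y_d^{-m_d},y_2,\dots,y_d)\prod_{i\ge2}|y_i|^{a_i}\frac{dy_i}{|y_i|},$$
and this holds also for $t=0$. The function $\Phi_1$ is locally constant where $y_2\cdots y_d\ne0$. By (3) and dominated convergence, $Z'(t)\to Z_\Phi(\gamma_0)$ as $t\to0$.

If $Z_\Phi=b$ almost everywhere, then $Z''(t)\to b-Z_\Phi(\gamma_0)$ outside a null set. Since $Z''$ is integrable against $dt/|t|$, this limit is zero. $\square$

*Proof of Theorem I.* Put $\Phi=\Delta_M(wm)\chi_\sigma(wm)\Lambda_{\mathbf s}(c)$. Then $Z(\gamma,\mathbf s)$ is a fixed multiple of $Z_\Phi(\gamma)$. By Proposition 3 and Lemma 5, the hypothesis of Lemma I.1 holds locally uniformly in the domains named in (a) and (b). So in these domains $Z(\gamma,\mathbf s)$ converges absolutely and is holomorphic, for every regular $\gamma$.

Now fix $\mathbf s$ in such a domain, with all the $J$'s convergent. Let $f$ be supported in $\tilde G_{\rm reg}$. The substitution $w^{-1}y\gamma=mu\kappa'$ gives
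$$(L_{s_0}(f)\phi)(y)=\int_K\int_M\int_Uf(y^{-1}wmu\kappa')\,\delta_P^{1/2}(m)|m|^{s_0}\sigma(wm)\phi(\kappa')\,du\,dm\,d\kappa'.$$
The identification of $I_{P_i}(s_{i+1})$ with $I_{P_i}(s_i)$ is multiplication by $h_{P_i}^{s_i-s_{i+1}}$. Hence $(T_{\mathbf s}(f)\phi)(\kappa)$ is obtained by putting $y=u_k^{-1}\cdots u_1^{-1}\kappa$, replacing $|m|^{s_0}$ by $\Lambda_{\mathbf s}(c)$, and integrating over the $u_i$.

The trace is a finite sum of matrix coefficients, over a basis of the vectors fixed by a small open subgroup of $K$. It therefore commutes with the integrals over the $u_i$. For fixed $u_i$ we have a locally constant kernel on $K\times K$ whose values are operators of finite rank. Its trace is the integral over the diagonal of the traces of these values. Thus
$$\operatorname{tr}T_{\mathbf s}(f)=\int_K\int_Cf(\kappa^{-1}\mu(c)\kappa)\,\chi_\sigma(wm)\delta_P^{1/2}(m)\Lambda_{\mathbf s}(c)\,dc\,d\kappa=\int f(\gamma)Z(\gamma,\mathbf s)\,d\gamma .$$
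Fubini's theorem applies by Lemma I.1(i), with $S=\tilde G_{\rm reg}$. So $Z=\Theta$ almost everywhere.

Let $\gamma_0$ be regular, and choose étale coordinates centred at $\gamma_0$. By Fubini's theorem in polar coordinates, there is a line through the origin on which $Z=\Theta$ almost everywhere near the origin. Its inverse image is a smooth curve through $\gamma_0$. Proposition 4 and Lemma I.1(ii) give $Z(\gamma_0,\mathbf s)=\Theta(\gamma_0,\mathbf s)$.

This proves (a), and (b) follows by analytic continuation. Part (c) follows because the neighbourhoods in Proposition 4 do not depend on $s$. $\square$

## Character computation for GL(n)

Let $G=\mathrm{GL}(n,F)$, $\theta(g)={}^tg^{-1}$ and $K=\mathrm{GL}(n,R)$. Let $P$ be upper triangular of type $(n_1,\dots,n_r)$, and take $w=\theta$. Give $U(R)$ and $\bar U(R)$ volume $1$.

Let $\pi_i$ be an irreducible unitary self-contragredient representation of $\mathrm{GL}(n_i,F)$, with a chosen extension to $\mathrm{GL}(n_i,F)\rtimes\langle\theta\rangle$. Put $\sigma=\otimes\pi_i$. Then $\pi=\pi_1\times\dots\times\pi_r$ is irreducible [B2]. Let $a_{ij}$ be the conductor exponent of the pair $(\pi_i,\pi_j)$, and put
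$$\Gamma(s)=\prod_{i<j}q^{a_{ij}(1/2-s_i+s_j)}\,\frac{L(1+s_i-s_j,\pi_i\times\pi_j)}{L(s_i-s_j,\pi_i\times\pi_j)} .$$
Up to a constant of absolute value $1$, $\Gamma(s)J_{\bar P|P}(s)$ is Langlands' normalized operator. It is holomorphic at $0$, and
$$J_{P|\bar P}(s)J_{\bar P|P}(s)=\Gamma(s)^{-1}\Gamma(-s)^{-1}\tag{4}$$
([Sh]; [A1], I, §§2, 4; [MW], I.1).

We have $(T_s(\theta)\phi)(x)=\sigma(\theta)(J_{\bar P|P}(s)\phi)(\theta(x))$, and $T_{-s}(\theta)T_s(\theta)$ is the left side of (4). So $\pi(\theta)=[\Gamma(s)T_s(\theta)]_{s=0}$ has square $1$, and it extends $\pi$ to $G^+$. The only other extension is given by $-\pi(\theta)$. Put
$$\rho_i=\tfrac12\Big(\sum_{j>i}n_j-\sum_{j<i}n_j\Big),\qquad v_P=q^{-\dim U}\,\#(P\backslash G)(\mathbb F_q).$$

**II. Theorem.** *Let $g\theta$ be regular. For almost all $\kappa\in K$ write $\kappa g\,{}^t\kappa\in U\operatorname{diag}(g_1,\dots,g_r)\bar U$. Then*
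$$\chi_\pi(g\theta)=\Big[v_P\,\Gamma(s)\int_K\prod_i\chi_{\pi_i}(g_i\theta)\,|\det g_i|^{\rho_i-s_i}\,d\kappa\Big]_{s=0}.$$
*The integral converges absolutely when all $\operatorname{Re}(s_i-s_{i+1})$ are large. If the $\pi_i$ are tempered, it suffices that they be positive.*

*Proof.* Here $U_1=U$ and $\mu(c)=u_1b\,\theta(u)\,\theta$, where $b=\theta(m)$ is $\operatorname{diag}(g_1,\dots,g_r)$. So $\mu$ is an open embedding. On $MU\bar U$ we have $dm\,du\,d\bar u=v_P\,dg$, as one sees from the volume of $P(R)\bar U(R)$. Hence $d\nu_\gamma=v_P\,\delta_P(b)\,d\kappa$. Finally $wm=b\theta$ and $\delta_P^{1/2}(m)|m|^s=\delta_P^{-1/2}(b)|b|^{-s}$. Apply Theorem I. $\square$

Consider the type $(n-1,1)$, and write $\pi_2=\omega$, where $\omega^2=1$ and $\theta$ acts trivially. View $g$ as the bilinear form $g(x,y)=xg\,{}^ty$ on the space $V$ of row vectors. Put $Q(v)=g(v,v)$. Let $g_v$ be the form
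$$g(x,y)-g(x,v)g(v,y)/Q(v)$$
on $V/Fv$. If $v$ is the last row of $\kappa$, then $g_1\simeq g_v$ and $g_2=Q(v)$. Write $\int_{V^0}$ for $(1-q^{-1})^{-1}\int_{R^n-\varpi R^n}$, where $\varpi$ is a uniformizer. Take $s=(0,-z)$, and write $\Gamma(z)$ for $\Gamma(s)$. The theorem becomes
$$\chi_\pi(g\theta)=\Big[\Gamma(z)\,|\det g|^{1/2}\int_{V^0}\chi_{\pi_1}(g_v\theta)\,\omega(Q(v))\,|Q(v)|^{z-n/2}\,dv\Big]_{z=0}.\tag{5}$$
For $n=2$ and isotropic $Q$ this integral does not converge absolutely at $\operatorname{Re}z=0$. So the domain in Theorem I(b) cannot be enlarged in general.

**II.1. Corollary** (the theorem of [FZ], for every $p$). *Let $\pi=1_3\times1$, let $g\theta$ be regular, and put $S=g+{}^tg$. Then $|\det S/\det g|^{1/2}\chi_\pi(g\theta)$ is $0$ if $\det S$ is not a square. Otherwise it is $2$ if $Q$ is isotropic, and $-2$ if $Q$ is anisotropic.*

*Proof.* We evaluate (5) by the method of [RS]. Put $\zeta(z)=(1-q^{-z})^{-1}$, so that $\Gamma(z)=\zeta(z+2)/\zeta(z-1)$. Let $\psi$ be an additive character of conductor $R$, and put $\mathcal F(t)=\int_{R^4}\psi(tQ(v))\,dv$. For $1<\operatorname{Re}z<2$, homogeneity and the Fourier transform of $|x|^{z-2}$ give
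$$\int_{V^0}|Q(v)|^{z-2}dv=\frac{1-q^{-2z}}{1-q^{-1}}\cdot\frac{\zeta(z-1)}{\zeta(2-z)}\int_F\mathcal F(t)\,|t|^{1-z}\,dt .$$
The matrix $S$ is invertible, since $g\theta$ is regular. For large $|t|$, Weil's formula [We] gives
$$\mathcal F(t)=\gamma_\psi(Q)\,(t,\det S)\,|t|^{-2}|\det S|^{-1/2},$$
where $\gamma_\psi$ is the Weil index and $(\ ,\ )$ is the Hilbert symbol. So the last integral has a pole at $z=0$ only when $\det S$ is a square. In that case (5) equals $2\gamma_\psi(Q)|\det g/\det S|^{1/2}$. The form $Q$ is then a multiple of a quaternion norm form, and its Weil index is $1$ or $-1$ according as it is isotropic or not. $\square$

An element $g$ of [FZ] corresponds to our $gJ^{-1}$. The factor $|\det S/\det g|^{1/2}$ is the ratio $\Delta/\Delta_C$ of that paper, and $\Gamma(0)^{-1}$ is the constant of its Proposition 2. The elliptic types I and III are those with $\det S$ a square.

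## Character computation for type (n−1,1)

Let $n=2l$. For a nondegenerate bilinear form $g$ put $\varphi_g(t)=\det(g+t\,{}^tg)/\det g$. This is a monic palindromic polynomial. Let $\mathcal P$ be the space of such polynomials $1+c_1t+c_2t^2+\cdots$ of degree $n-1$, with the measure $d\varphi=dc_1\cdots dc_{l-1}$. Write $g'\prec g$ if $g'$ is nondegenerate and isometric to the restriction of $g$ to a hyperplane. These $g'$ are the forms $g_v$, since $g_v$ is isometric to the restriction of $g$ to $\{x:g(x,v)=0\}$.

Call $g$ *elliptic* if $\varphi_g$ has simple roots and the isometry group of $g$ is compact. Then we can take $V=E$ and $g(x,y)=\operatorname{tr}_{E/F}(bx\bar y)$ (see [Wa′], §1.3). Here $E$ is a product of fields, each stable under the involution $x\mapsto\bar x$ and quadratic over its fixed field. The fixed algebra $E_0$ has degree $l$, and $\xi=b/\bar b$ generates $E$. Put $y=\xi+\xi^{-1}$ and
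$$\Delta(g)=|\varphi_g(1)\operatorname{disc}_{E_0/F}(y)|^{1/2}.$$
For $n=4$ this is the Jacobian $\Delta$ of [FZ].

Give $E$ and $E_0$ the measures which are self-dual for $\psi\circ\operatorname{tr}$. The map $v\mapsto v\bar v$ carries the first to a constant $\tau(g)$ times the second, restricted to the group of norms. Thus $\tau(g)$ is a volume of the isometry group.

**III. Theorem.** *Let $\pi_1$ be a self-contragredient square integrable representation of $\mathrm{GL}(n-1,F)$, and $\pi=\pi_1\times\omega$. For elliptic $g$ we have*
$$\Delta(g)\chi_\pi(g\theta)=\frac{|2|}{2}\,\Gamma(0)\,\tau(g)\int_{\mathcal P}\ \sum_{g'\prec g,\ \varphi_{g'}=\varphi}\omega(\det g\det g')\,\chi_{\pi_1}(g'\theta)\ d\varphi .$$
*The sum is over isometry classes, and the integral converges absolutely.*

**III.1. Lemma.** *For $e\in E_0$ put $\mathcal L(e)=\varphi_g(t)\operatorname{tr}_{E/F}\big(be/(1+t\xi)\big)$. Then $\mathcal L(v\bar v)=Q(v)\varphi_{g_v}(t)$. The coefficients of $1,t,\dots,t^{l-1}$ in $\mathcal L(e)$ define an isomorphism $E_0\to F^l$ with modulus $|N_{E/F}b|^{1/2}\Delta(g)$.*

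*Proof.* Take $v$ as the last basis vector. Then $g_v^{-1}$ is the upper left block of $g^{-1}$, and $\det g_v=\det g/Q(v)$. Put $A=g^{-1}+t\,{}^tg^{-1}$. Its determinant is $\varphi_g(t)/\det g$, and that of its upper left block is $\varphi_{g_v}(t)/\det g_v$. By Cramer's rule the ratio of the second to the first is $A^{-1}(v,v)$. The form $A^{-1}$ is the one attached to $(b^{-1}+t\bar b^{-1})^{-1}=b/(1+t\xi)$. This gives the first claim.

Up to a triangular change with diagonal entries $\pm1$, the coefficients are
$$\operatorname{tr}_{E_0/F}\big(e\,(b\xi^j+\bar b\xi^{-j})\big),\qquad0\le j<l.$$
Now $b\xi^j+\bar b\xi^{-j}$ is $b+\bar b$ times a monic polynomial of degree $j$ in $y$. So the modulus is $|N_{E_0/F}(b+\bar b)|\,|\operatorname{disc}y|^{1/2}$. Finally $\varphi_g(1)=N_{E_0/F}(b+\bar b)^2/N_{E/F}b$. $\square$

*Proof of Theorem III.* For primitive $v\in R^n$, the element $v\bar v$ stays in a compact set which does not contain $0$. By the lemma, some coefficient of $\varphi_{g_v}$ has absolute value $\gg|Q(v)|^{-1}$. The roots of $\varphi_{g_v}$ are, up to sign, the eigenvalues of $(g_v\theta)^2$. So Proposition 3 gives $\Delta_M|\chi_\sigma|\ll|Q(v)|^\varepsilon$ for some $\varepsilon>0$.

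The right side is $|\Lambda_s|$ at $z=\varepsilon$. By Lemma 5 and Lemma I.1(i), applied to this majorant, the integral in (5) converges absolutely at $z=0$. By dominated convergence we may put $z=0$ in it.

The integrand is now homogeneous of degree $-n$. Let $\alpha$ be $(1-q^{-1})^{-1}$ times the characteristic function of the elements of $F^\times$ of valuation $0$ or $1$. Since $\int\alpha(\lambda^2a)\,d\lambda/|\lambda|=1$ for all $a\neq0$, we may replace $\int_{V^0}$ by $\int_V\alpha(Q(v))$.

The measure $|\det g|^{1/2}dv$ is $|N_{E/F}b|^{1/2}$ times the measure of $E$. Push it forward by $v\mapsto\mathcal L(v\bar v)=a\varphi$, where $a=Q(v)$. By the lemma it becomes $\tau(g)\Delta(g)^{-1}|a|^{l-1}da\,d\varphi$, on the set where $\mathcal L^{-1}(a\varphi)$ is a norm.

For $v\in E^\times$ the class of $g_v$ depends only on $v\bar v$ modulo $F^{\times2}$. Conversely, this class determines $\varphi$, and through its determinant it determines $a$ modulo squares. So for almost every $\varphi$, the square classes of $a$ which occur correspond bijectively to the classes $g'$ in the sum.

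The factor $|Q(v)|^{-l}$ turns $|a|^{l-1}da$ into $da/|a|$. Each square class has mass $2/[F^\times:F^{\times2}]=|2|/2$ for $\alpha(a)\,da/|a|$. The theorem follows. $\square$

## Character computation for irreducible representations

Let $G$ and $\theta$ be arbitrary again.

**IV. Theorem.** *Let $\pi$ be an irreducible admissible representation of $G$, extended to $G^+$, with supercuspidal support $(M,\sigma)$. There are finitely many integrals $Z_j(\gamma,\mathbf s)$ as in Theorem I, each attached to an unramified twist of $\sigma$, such that for every regular $\gamma\in\tilde G$*
$$\chi_\pi(\gamma)=\sum_j\partial_j\big(b_j(\mathbf s)Z_j(\gamma,\mathbf s)\big)\big|_{\mathbf s=0}.$$
*Here $b_j$ is a nonzero holomorphic function which clears the poles of $Z_j$, and $\partial_j$ is a differential operator with constant coefficients. Neither depends on $\gamma$.*

*Proof. A resolution.* Let $\Psi$ be the torus of unramified characters of $M$, and $\mathcal O=\mathbb C[\Psi]$. Let $\Pi_{P'}=V_{P'}\otimes\mathcal O$ be the family whose fibre at $\psi$ is induced from $\sigma\psi$. We use the following results of Bernstein ([B1], [Re], [SS]).

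- The module $\Pi=\Pi_P$ is a finitely generated projective generator of the block of $\pi$.
- The block is noetherian and has finite cohomological dimension.
- Its centre $\mathfrak Z$ is the ring of invariants of a finite group in $\mathcal O$.

So $\pi$ has a finite resolution $(\Pi_\bullet,d)$ with $\Pi_i=e_i\Pi^{n_i}$, where the $e_i$ are idempotent $G$-maps. Lift $\pi(\theta)$ to a chain map $A$ with $Ag=\theta(g)A$. Put $\Pi(f)=\int f(g\theta)\,gA\,dg$.

By Noether normalization choose $z_1,\dots,z_r\in\mathfrak Z^\theta$, killing $\pi$, such that $\mathcal O$ is finite over the polynomial ring $\mathbb C[z]$. As $\mathcal O$ is regular, it is flat over $\mathbb C[z]$. The $z_j$ commute with $A$. Choose $G$-maps $h_j$ with $dh_j+h_jd=z_j$.

Tensor the resolution with $\mathbb C[[z]]$. Then $\mathcal O$ becomes the product of its completions at the finitely many zeros $\psi_\nu$ of $z$. Choose a $\mathbb C[[z]]$-basis of each factor, and let $\nabla_j$ differentiate the coefficients with respect to $z_j$. On $\Pi_i$ use $e_i\nabla_je_i$.

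*An idempotent* (compare [DM]). The map $d_j=[\nabla_j,d]$ is linear over $\mathbb C[[z]]$ and anticommutes with $d$. The homology of $\Pi_\bullet/z\Pi_\bullet$ is $H_i=\operatorname{Tor}_i^{\mathbb C[z]}(\pi,\mathbb C)$. It is $\pi$ for $i=0$, and zero for $i>r$. Differentiating $dh_j+h_jd=z_j$ shows that $d_ih_j+h_jd_i=\delta_{ij}$ on homology.

Hence $\epsilon=d_r\cdots d_1h_1\cdots h_r$ is the identity on $H_0$. It is zero on the other $H_i$, since $h_1\cdots h_r$ raises the degree by $r$. The modules $\Pi_i/z\Pi_i$ are admissible, and the Hopf trace formula gives
$$\operatorname{tr}\pi(f)=\sum_i(-1)^i\operatorname{tr}\big(\epsilon\,\Pi(f)\,|\,\Pi_i/z\Pi_i\big).\tag{6}$$

*The morphisms* (compare [So]). Consider the finitely many pairs $(y,\chi)$, where $y\in K$ runs over representatives of $N_G(M)/M$, and $\chi\in\Psi$ admits an isomorphism $a:{}^y\sigma\to\sigma\chi$. Put $(\ell_{y,\chi}\phi)(\kappa)=a\phi(y^{-1}\kappa)$. Every $G$-map $u:\Pi_{P'}\to\Pi$ has the form
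$$(u\phi)(\psi)=\sum_{(y,\chi)}c_{y,\chi}(\psi)\,J_{P|yP'y^{-1}}(\sigma\psi)\,\ell_{y,\chi}\,\phi\big(y^{-1}(\psi\chi^{-1})\big),\tag{7}$$
with rational functions $c_{y,\chi}$. Indeed, by Frobenius reciprocity and the geometric lemma, the space of $G$-maps from $\Pi_{P'}$ to the fibre of $\Pi$ at $\psi$ has dimension at most the number of pairs. For generic $\psi$ the maps in (7) are nonzero and factor through distinct fibres of $\Pi_{P'}$. So they form a basis, and Cramer's rule shows that the coefficients are rational.

Since $\pi$ is $\theta$-invariant, some $w\in\tilde G$ preserves $(M,\sigma)$. The operators $L_s(\gamma)$ define a bijection $L(\gamma):\Pi\to\Pi_{wPw^{-1}}$. Each matrix entry of $\Pi(f)$ is therefore of the form $uL(f)$, with $u$ as in (7).

*Conclusion.* Put $\psi=\psi_\nu|\cdot|^s$ in (7). Absorb a denominator $b(s)$ of $J$ into the coefficient, and expand the coefficient as an iterated Laurent series in the coordinates of $s$. Each Taylor coefficient of $u\phi$ at $\psi_\nu$ is then a finite linear combination of terms
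$$(\text{Taylor coefficient of }bJ)\circ\ell_{y,\chi}\,(\text{Taylor coefficient of $\phi$ at }\psi_{\nu'}),$$
in which $a$ is an isomorphism ${}^y(\sigma\psi_{\nu'})\to\sigma\psi_\nu$. The $\nabla_j$ act only on the Taylor coefficients at each single point $\psi_\nu$, and (6) involves finitely many such coefficients.

So (6) is a finite linear combination of traces of products of these operators with one Taylor coefficient of $L_s(f)$. Only the products which start and end at the same point $\psi_\nu$ contribute. In such a product move all the $\ell$'s to the right. The $J$'s become the operators of a gallery from $P$ to $w'Pw'^{-1}$ for $\sigma\psi_\nu$, where $w'=y_1\cdots y_kw$.

The product $a_1\cdots a_k\sigma(w)$ is an isomorphism ${}^{w'}(\sigma\psi_\nu)\to\sigma\psi_\nu$. Up to a scalar, it is the value at $w'$ of an extension of $\sigma\psi_\nu$ to $\langle M,w'\rangle$. Each term is thus a multiple of a Taylor coefficient of $b(\mathbf s)\operatorname{tr}T_{\mathbf s}(f)$. Proposition 4 and Theorem I(a) complete the proof. $\square$

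For the discrete series of $\mathrm{GL}(n)$ one integral suffices. Let $\rho$ be a self-contragredient supercuspidal representation of $\mathrm{GL}(d,F)$. Let $\mathrm{St}_k$ be the corresponding square integrable representation of $\mathrm{GL}(kd,F)$. For $k\ge2$ take $P$ of type $(d,(k-2)d,d)$, with the gallery $(P,\bar P,P)$. Let $w$ be $\theta$ times the permutation matrix which exchanges the outer blocks. Put $\sigma=\rho\otimes\mathrm{St}_{k-2}\otimes\rho$, extended so that
$$\chi_\sigma(mw)=\chi_\rho(m_1\theta(m_3))\,\chi_{\mathrm{St}_{k-2}}(m_2\theta).$$
Put $\lambda=(1,0,-1)$ and $x_0=(k-1)/2$.

**IV.1. Proposition.** *For one of the two extensions of $\mathrm{St}_k$, and every regular $\gamma$,*
$$\min(k-1,2)\,\chi_{\mathrm{St}_k}(\gamma)=\operatorname*{Res}_{x=x_0}\ \Gamma(x\lambda)\Gamma(-x\lambda)\,\frac{\partial}{\partial y}Z\big(\gamma,(x\lambda,x\lambda,y\lambda)\big)\Big|_{y=x}.$$

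*Proof.* The element $w$ fixes $P$, $\bar P$ and $\lambda$. So $L_{x\lambda}$ extends $I_P(x\lambda)$ and $I_{\bar P}(x\lambda)$ to $G^+$, and $J(x)=J_{\bar P|P}(x\lambda)$ is a $G^+$-map. It is holomorphic at $x_0$. By (4) and Theorem I, the right side represents the distribution
$$\operatorname{Res}_{x_0}\operatorname{tr}\big(J(x)^{-1}J'(x)L_{x\lambda}(f)\big).$$
Put $J$ in Smith normal form on the vectors fixed by a small open subgroup. The residue is then seen to be $\sum_jj\operatorname{tr}(f\,|\,\mathrm{gr}^j)$, for the Jantzen filtration of $I_P(x_0\lambda)$.

Let $k\ge3$, and factor $J$ into three rank one operators. The one which exchanges the outer blocks is invertible at $x_0$. For each of the other two, the opposite operator is holomorphic at $x_0$, since the two supercuspidal supports are disjoint. By (4) its inverse has a simple pole.

By [Z], $I_P(x_0\lambda)$ is multiplicity free, and the two kernels have constituents $\{\mathrm{St}_k,\tau\}$ and $\{\mathrm{St}_k,\tau^\vee\}$, with $\tau\not\simeq\tau^\vee$. Orders of vanishing add under composition. So $\mathrm{gr}^2=\mathrm{St}_k$, the higher terms vanish, and $\mathrm{gr}^1$ has the constituents $\tau$ and $\tau^\vee$. These are exchanged by $\theta$, and contribute nothing to the trace.

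For $k=2$ there is one rank one operator, and $\mathrm{gr}^1=\mathrm{St}_2$ is the only term. $\square$

Together with Theorem II, this writes the twisted character of any product of self-contragredient square integrable representations explicitly in terms of the ordinary and twisted characters of supercuspidal representations.

## References

[A1] J. Arthur, Intertwining operators and residues I, *J. Funct. Anal.* 84 (1989), 19–84; II, *Compositio Math.* 70 (1989), 51–99.

[A2] J. Arthur, On elliptic tempered characters, *Acta Math.* 171 (1993), 73–138.

[A3] J. Arthur, *The Endoscopic Classification of Representations*, AMS Colloq. Publ. 61 (2013).

[B1] J. Bernstein, Le "centre" de Bernstein (written by P. Deligne), in *Représentations des groupes réductifs sur un corps local*, Hermann (1984), 1–32.

[B2] J. Bernstein, $P$-invariant distributions on GL($N$) and the classification of unitary representations of GL($N$), Lecture Notes in Math. 1041 (1984), 50–102.

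[BHL] P. Brosnan, J. Hong, D. Lee, Geometry of regular semisimple Lusztig varieties, arXiv:2504.15868.

[Ca] W. Casselman, Characters and Jacquet modules, *Math. Ann.* 230 (1977), 101–105.

[C] L. Clozel, Characters of non-connected, reductive $p$-adic groups, *Canad. J. Math.* 39 (1987), 149–167.

[vD] G. van Dijk, Computation of certain induced characters of $p$-adic groups, *Math. Ann.* 199 (1972), 229–240.

[DM] T. Dyckerhoff, D. Murfet, Pushing forward matrix factorisations, arXiv:1102.2957; *Duke Math. J.* 162 (2013).

[FK] Y. Flicker, D. Kazhdan, On the symmetric square. Unstable local transfer, *Invent. Math.* 91 (1988), 493–504.

[FZ] Y. Flicker, D. Zinoviev, Twisted character of a small representation of PGL(4), arXiv:math/0606262.

[FZ′] Y. Flicker, D. Zinoviev, Twisted character of a small representation of GL(4), arXiv:math/0606263.

[Ha] T. Hales, Hyperelliptic curves and harmonic analysis, *Contemp. Math.* 177 (1994), 137–169.

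[H1] Harish-Chandra, Admissible invariant distributions on reductive $p$-adic groups, *Queen's Papers in Pure and Applied Math.* 48 (1978), 281–347.

[H2] Harish-Chandra, A submersion principle and its applications, *Proc. Indian Acad. Sci. Math. Sci.* 90 (1981), 95–102.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press (1998).

[L] B. Lemaire, Caractères tordus des représentations admissibles, arXiv:1007.3576; in *Astérisque* 386 (2017).

[Lu] G. Lusztig, Character sheaves I, *Adv. Math.* 56 (1985), 193–237.

[MW] C. Mœglin, J.-L. Waldspurger, Le spectre résiduel de GL($n$), *Ann. Sci. École Norm. Sup.* 22 (1989), 605–674.

[RS] S. Rallis, G. Schiffmann, Distributions invariantes par le groupe orthogonal, Lecture Notes in Math. 497 (1975), 494–642.

[Re] D. Renard, *Représentations des groupes réductifs $p$-adiques*, Cours Spécialisés 17, SMF (2010).

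[SS] P. Schneider, U. Stuhler, Representation theory and sheaves on the Bruhat–Tits building, *Publ. Math. IHÉS* 85 (1997), 97–191.

[Sh] F. Shahidi, Fourier transforms of intertwining operators and Plancherel measures for GL($n$), *Amer. J. Math.* 106 (1984), 67–111.

[So] M. Solleveld, Endomorphism algebras and Hecke algebras for reductive $p$-adic groups, *J. Algebra* 606 (2022), 371–470.

[St] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Memoirs AMS 80 (1968).

[Wa] J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques, d'après Harish-Chandra, *J. Inst. Math. Jussieu* 2 (2003), 235–333.

[Wa′] J.-L. Waldspurger, Les facteurs de transfert pour les groupes classiques: un formulaire, *Manuscripta Math.* 133 (2010), 41–82.

[We] A. Weil, Sur certains groupes d'opérateurs unitaires, *Acta Math.* 111 (1964), 143–211.

[Z] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, *Ann. Sci. École Norm. Sup.* 13 (1980), 165–210.
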